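\documentclass{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[theo]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\CP}{\mathbb{CP}}
\newcommand{\CPbar}{\overline{\mathbb{CP}}^2}
\newcommand{\fraks}{\mathfrak{s}}
\newcommand{\BF}{\mathrm{BF}}
\numberwithin{equation}{section}

\title{BF blowup simple type from the adjunction inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Kato, Kishimoto, Nakamura and Yasui proved that a closed $4$-manifold has BF blowup simple type if some non-torsion class of square $2p-2\geq0$ is represented by an immersed sphere with $p$ positive double points. We give a short proof whose only gauge-theoretic inputs are Bauer's blowup formula and the ordinary adjunction inequality. The new step is an explicit family of surfaces, defined by an elliptic function near a torus of square zero. The proof also shows that any non-torsion embedded torus of square zero suffices for the conclusion.
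\end{abstract}

\maketitle

\section{Introduction}\label{sec:introduction}

A closed $4$-manifold with $b_2^+>1$ has Seiberg--Witten simple type if its integer valued Seiberg--Witten invariants \cite{Witten} are supported in virtual dimension zero. This was long conjectured to hold for all such manifolds, and a proof has recently been given in a preprint of He, Li and Wang \cite{HLW}.

Bauer and Furuta \cite{BF,BF2} lifted the Seiberg--Witten invariant of a spin$^c$ structure $\fraks$ on $X$ to an $S^1$-equivariant stable cohomotopy class $\BF(X,\fraks)$. Kato, Kishimoto, Nakamura and Yasui \cite{KKNY} formulated a simple type condition for this class in terms of blowups. Their condition also constrains torsion classes, which the integer valued invariant does not see, and its validity in general remains a conjecture (see \cite[Conjecture 1.22]{KKNY} and \cite[\S6]{LQ}).

The purpose of this paper is to give a simpler proof of the main theorem of \cite{KKNY}, which derives this condition from the existence of a suitable immersed sphere. Unless otherwise indicated, $4$-manifolds and surfaces are smooth, closed, connected and oriented. There is no assumption on $b_1$ or $b_2^+$.

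\subsection{Sufficient conditions for BF blowup simple type}

Write $e\in H_2(X\#\CPbar;\Z)$ for the class of the exceptional sphere and $E$ for its Poincar\'e dual, so that $\langle E,e\rangle=e\cdot e=-1$.

\begin{defi}[{\cite[Definitions 1.9 and 4.2]{KKNY}}]
The \textit{Bauer--Furuta basic classes} of $X$, or \textit{basic classes} for short, are the classes $c_1(\fraks)$ with $\BF(X,\fraks)\neq0$. The manifold $X$ has \textit{BF blowup simple type} if, for each basic class $K$ of $X$, the class $K+lE$ can be a basic class of $X\#\CPbar$ only when $l=\pm1$.
\end{defi}

Here is the theorem in question.

\begin{theo}[{\cite[Theorem 1.13]{KKNY}}]\label{thm:immersed}
Let $\alpha\in H_2(X;\Z)$ be a non-torsion class with $\alpha\cdot\alpha=2p-2\geq0$. If $\alpha$ is represented by an immersed $2$-sphere with $p$ positive double points and any number of negative ones, then $X$ has BF blowup simple type.
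\end{theo}

After the double points are resolved, it becomes a consequence of the following statement.

\begin{theo}\label{thm:embedded}
If a non-torsion class $\alpha\in H_2(X;\Z)$ is represented by an embedded surface of genus $g\geq1$ and $\alpha\cdot\alpha=2g-2$, then $X$ has BF blowup simple type.
\end{theo}

For $g>1$ this is \cite[Proposition 1.12]{KKNY}, and we repeat its brief argument. To our knowledge the case $g=1$ is new.

\begin{rem}
The difficulty of Theorem~\ref{thm:immersed} lies in the case $p=1$, which is the case needed for the logarithmic transformation formula \cite[Theorem 1.14]{KKNY}. The proof in \cite{KKNY}, the only earlier one we know of, has four ingredients:
\begin{enumerate}
\item a generalized blowup formula, obtained from Seiberg--Witten Floer homotopy types and Manolescu's gluing theorem \cite{Manolescu} and applied along lens spaces;
\item an immersed adjunction inequality in the style of \cite{FSimmersed}, deduced from (1);
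\item a handle calculus argument which represents every multiple of a fishtail class by a sphere with one positive double point;
\item a finiteness theorem for basic classes.
\end{enumerate}
We use none of these. From gauge theory we need only the two standard results of Section~\ref{sec:review}, both of which \cite{KKNY} already uses in the easy case $p>1$.
\end{rem}

\begin{rem}
The Seiberg--Witten counterpart of the case $g=1$ is due to Morgan, Mrowka and Szab\'o \cite{MMS}. It also follows from the higher type adjunction inequalities of Ozsv\'ath and Szab\'o \cite{OS}. Both works rest on gluing theory for moduli spaces. For the Heegaard Floer counterpart, see \cite[Proposition 11.1]{JM}.
\end{rem}

\subsection{Surfaces with a point of high multiplicity}

Blowing up a point on a torus of square zero makes its square negative, so the adjunction inequality no longer applies to it. We apply the inequality instead to surfaces which cross the torus and pass many times through the blown-up point.

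\begin{prop}\label{prop:surfaces}
Let $T\subset X$ be an embedded torus whose class $\alpha$ has square zero. Let $\Sigma\subset X$ be an embedded surface of class $\beta$ which meets $T$ transversely in exactly $m\geq1$ points, all positive. For $n\geq2$, put $k=nm$. Then the class
\[
\gamma_n=\beta+kn\alpha-ke\in H_2(X\#\CPbar;\Z)
\]
is represented by an embedded surface $\Sigma_n$ with $\chi(\Sigma_n)=\chi(\Sigma)-k^2-k$.
\end{prop}

Since $\gamma_n\cdot\gamma_n=\beta\cdot\beta+k^2$, the quadratic terms in the adjunction inequality for $\Sigma_n$ and $K+lE$ cancel. What remains is $|l|k\leq k+O(1)$, which forces $|l|\leq1$.

\begin{rem}
Proposition~\ref{prop:surfaces} was suggested by Polterovich's observation that $T^2\times\R^2$ contains symplectic balls of every size, whatever the area of $T^2$ (see \cite[\S2]{Guth}). The cabled torus in its proof is the simplest of the braided tori of Fintushel and Stern \cite{FStori}. The modification of $\Sigma$ can be viewed as a pairwise fiber sum, in the sense of Gompf \cite{Gompf}, with a curve in $T^2\times\CP^1$. The proof does not rely on any result from these papers.
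\end{rem}

The paper is arranged as follows. Section~\ref{sec:review} recalls the blowup formula and the adjunction inequality. Section~\ref{sec:simple} deduces Theorems~\ref{thm:embedded} and~\ref{thm:immersed} from Proposition~\ref{prop:surfaces}. Section~\ref{sec:surfaces}, which involves no gauge theory, proves that proposition.

\section{The blowup formula and the adjunction inequality}\label{sec:review}

\subsection{Background on Bauer--Furuta invariants}

Let $Z$ be a $4$-manifold. For any Riemannian metric, $\BF(Z,\fraks)$ is the stable cohomotopy class of the monopole map \cite{BF}. The zeros of this map are the gauge-fixed solutions of the Seiberg--Witten equations
\[
D_A\phi=0,\qquad F_A^+=\sigma(\phi),
\]
where $A$ is a connection on the determinant line bundle. A monopole map without zeros represents the zero class. Hence, if $\BF(Z,\fraks)\neq0$, the equations have a solution for every metric.

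We need the following part of Bauer's blowup formula.

\begin{theo}[{\cite[Theorem 1.1 and Corollary 4.2]{BF2}}]\label{thm:blowup}
If $c$ is a basic class of $Z$, then $c+E$ and $c-E$ are basic classes of $Z\#\CPbar$.
\end{theo}

We blow up points using local complex coordinates compatible with the orientation. By the disk theorem, the result is always identified with $Z\#\CPbar$, compatibly with the splitting $H_2(Z;\Z)\oplus\Z e$ of the second homology.

\subsection{Adjunction inequality}

The next inequality is well known. We recall the argument of Kronheimer and Mrowka \cite{KM,Kr} so that the reader can see that it requires no condition on Betti numbers or on simple type.

\begin{theo}\label{thm:adjunction}
Let $c$ be a basic class of $Z$, and let $\Sigma\subset Z$ be an embedded surface with $\chi(\Sigma)\leq0$ whose class $\gamma$ satisfies $\gamma\cdot\gamma\geq0$. Then
\[
|\langle c,\gamma\rangle|+\gamma\cdot\gamma\leq-\chi(\Sigma).
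\]
\end{theo}

\begin{proof}
Orient $\Sigma$ so that $\langle c,\gamma\rangle\geq0$. Blowing up a point of $\Sigma$ and replacing $(c,\gamma)$ by $(c+E,\gamma-e)$ changes neither side of the inequality. By Theorem~\ref{thm:blowup}, we may therefore assume $\gamma\cdot\gamma=0$.

For a solution $(A,\phi)$ in a metric with scalar curvature $s$, the Weitzenb\"ock formula gives the standard estimate $8\int|F_A^+|^2\leq\int s^2$. By Chern--Weil theory,
\begin{equation}\label{eq:curvature}
\int_Z|F_A|^2=2\int_Z|F_A^+|^2-4\pi^2c^2\leq\frac14\int_Zs^2-4\pi^2c^2.
\end{equation}
Along the boundary of a tubular neighborhood of $\Sigma$, insert a Riemannian product $[0,L]\times S^1\times\Sigma$, keeping the metric elsewhere independent of $L$. Give $S^1$ length one, and give $\Sigma$ area one and constant curvature. Then $s=4\pi\chi(\Sigma)$ on this neck. By the Cauchy--Schwarz inequality, the integral of $|F_A|^2$ over each copy of $\Sigma$ in the neck is at least $4\pi^2\langle c,\gamma\rangle^2$. A solution exists for every $L$, so \eqref{eq:curvature} yields
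\[
L\langle c,\gamma\rangle^2\leq L\chi(\Sigma)^2+O(1).
\]
Divide by $L$ and let $L\to\infty$.
\end{proof}

\section{BF blowup simple type}\label{sec:simple}

\subsection{Proof of Theorem~\ref{thm:embedded}}

Let $K\in H^2(X;\Z)$, and suppose that $K+lE$ is a basic class of $X\#\CPbar$. This class is characteristic, so $l$ is odd. It suffices to show that $|l|\leq1$.

Suppose first that $g>1$. Tubing the surface to the exceptional sphere, taken with either orientation, represents $\alpha\pm e$ by surfaces of genus $g$ and square $2g-3>0$. Theorem~\ref{thm:adjunction} gives $|\langle K,\alpha\rangle\mp l|\leq1$ for both signs. Hence $|l|\leq1$.

Now suppose that $g=1$, and call the torus $T$. Theorem~\ref{thm:adjunction} applied to $T\subset X\#\CPbar$ gives $\langle K,\alpha\rangle=0$. Since $\alpha$ is non-torsion, there is a class $\beta\in H_2(X;\Z)$ with $m=\alpha\cdot\beta>0$. Represent $\beta$ by an embedded surface $\Sigma$ transverse to $T$. Two intersection points of opposite sign can be removed by tubing $\Sigma$ along an arc in $T$ which joins them and avoids the other intersection points. We may thus assume that $\Sigma$ meets $T$ in exactly $m$ points, all positive.

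Take the surfaces $\Sigma_n$ of Proposition~\ref{prop:surfaces}, with $k=nm$. Their classes satisfy
\[
\gamma_n\cdot\gamma_n=\beta\cdot\beta+2knm-k^2=\beta\cdot\beta+k^2,
\qquad
\langle K+lE,\gamma_n\rangle=\langle K,\beta\rangle+lk.
\]
For large $n$ we have $\gamma_n\cdot\gamma_n\geq0$ and $\chi(\Sigma_n)\leq0$, so Theorem~\ref{thm:adjunction} gives
\[
|\langle K,\beta\rangle+lk|+\beta\cdot\beta+k^2\leq-\chi(\Sigma)+k^2+k.
\]
Cancel $k^2$, divide by $k$, and let $n\to\infty$. The result is $|l|\leq1$.
\qed

\subsection{Proof of Theorem~\ref{thm:immersed}}

We resolve the double points in the usual way (cf.\ \cite{FSimmersed}). At each positive double point, replace the two sheets by an annulus. This raises the genus by one and preserves the homology class. Then blow up the negative double points, say $r$ in number. At each of them the two sheets become disjoint and meet the exceptional sphere with opposite signs, so the class is again unchanged. Thus the non-torsion class $\alpha$, of square $2p-2$, is represented in $X'=X\#r\CPbar$ by an embedded surface of genus $p\geq1$. By Theorem~\ref{thm:embedded}, $X'$ has BF blowup simple type.

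Let $K$ and $K+lE$ be basic classes of $X$ and $X\#\CPbar$. Put $K'=K+E_1+\dots+E_r$, where the $E_i$ are dual to the exceptional spheres of $X'$. By Theorem~\ref{thm:blowup}, $K'$ and $K'+lE$ are basic classes of $X'$ and $X'\#\CPbar$. Therefore $l=\pm1$.
\qed

\section{Construction of the surfaces}\label{sec:surfaces}

\begin{proof}[Proof of Proposition~\ref{prop:surfaces}]
We first replace $T$ by a cable. Choose an oriented tubular neighborhood $S^1\times S^1\times\C$ of $T$ which meets $\Sigma$ in $m$ fibers, and put
\[
T_n=\{(u^n,v,u)\mid u,v\in S^1\}.
\]
This is an embedded torus, and its projection to $T$ is an $n$-fold covering. Hence $T_n$ represents $n\alpha$, has trivial normal bundle, and meets $\Sigma$ transversely in exactly $k=nm$ points, all positive.

Let $C$ be an elliptic curve, and let $h\colon C\to\CP^1$ be a meromorphic function whose only pole is at $0$ and has order $k$. For example, take the $(k-2)$nd derivative of the Weierstrass $\wp$-function. After composing $h$ with an affine map of $\C$, we may assume that it has no critical value in the closed unit disk $D$. Then $h^{-1}(D)$ consists of $k$ disjoint disks, parametrized by the branches $z_1,\dots,z_k\colon D\to C$ of $h^{-1}$.

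Identify $T_n$ with $C$ by an orientation-preserving diffeomorphism which takes $\Sigma\cap T_n$ to the $k$ zeros of $h$. Choose an oriented tubular neighborhood $N=C\times\C$ of $T_n$, with coordinates $(z,w)$, which meets $\Sigma$ in fibers. Thus
\[
\Sigma\cap N=\{h(z)=0\},
\]
and these fibers carry their complex orientation. Fix a smooth function $\rho\colon\C\to[0,1]$ equal to $1$ for $|w|\leq2$ and to $0$ for $|w|\geq3$. Define $\Sigma'\subset X$ to agree with $\Sigma$ outside $N$ and to satisfy
\[
\Sigma'\cap N=\{h(z)=\rho(w)w^{-k}\},
\]
where the equation is read in $\CP^1$. We describe this set in two overlapping regions.
\begin{enumerate}
\item In the region $|w|\geq1$, it is the union of the $k$ disjoint graphs $z=z_i(\rho(w)w^{-k})$. They coincide with $\Sigma$ for $|w|\geq3$.
\item In the region $|w|<2$, it is the complex curve $h(z)=w^{-k}$. Where $w\neq0$, this curve is locally a graph over $C$. Its only point with $w=0$ is $(0,0)$. In a local coordinate $\zeta$ on $C$ with $1/h=\zeta^k$, the curve near that point is $\{w^k=\zeta^k\}$. This is a union of $k$ distinct lines, each again a graph over $C$.
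\end{enumerate}
The orientation of the graphs in (1) agrees both with that of $\Sigma$ and with the complex orientation in (2). So $\Sigma'$ is a closed oriented immersed surface whose only singularity is an ordinary $k$-fold point. Blow up this point, and let $\Sigma_n\subset X\#\CPbar$ be the proper transform. It is embedded and has class $[\Sigma']-ke$.

Put $C_0=\{z\in C\mid |h(z)|\geq1\}$, including the pole. This is a torus with $k$ open disks removed, so $\chi(C_0)=-k$. By (2), the part $P$ of $\Sigma_n$ lying over $C\times D$ is an unbranched $k$-fold covering of $C_0$. By (1), the closure of $\Sigma_n\setminus P$ is diffeomorphic to $\Sigma$ with $k$ open disks removed. Therefore
\[
\chi(\Sigma_n)=(\chi(\Sigma)-k)-k^2.
\]
Each component of $P$ has nonempty boundary and so is attached to this punctured copy of $\Sigma$. Hence $\Sigma_n$ is connected.

Finally, the cycle $\Sigma'-\Sigma$ is supported in $N$, and $H_2(N;\Z)$ is generated by $[T_n]$. Its projection to $C$ has degree $k$, because a generic point of $C_0$ has $k$ positive preimages in $\Sigma'$ and none in $\Sigma$. Thus $[\Sigma']=\beta+k[T_n]=\beta+kn\alpha$, and $[\Sigma_n]=\gamma_n$.
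\end{proof}

\end{document}
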